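\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\length}{L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\title{Density of geodesic nets of bounded complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for an open and dense set of Riemannian metrics on a closed
$n$-manifold, the stationary geodesic nets with at most $4(n+2)^3$ edges are dense
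and equidistributed in the unit tangent bundle. For an open set of metrics, dense in
the $C^2$ topology, the stationary nets of one fixed weighted graph are already dense.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Gamma$ be a weighted multigraph: a finite graph, possibly with loops and
multiple edges, in which every edge $e$ carries a multiplicity $n(e)\in\mathbb{N}$.
A geodesic $\Gamma$-net in $(M,g)$ is a map $\Gamma\to M$ taking each edge to a
non-constant geodesic segment. A vertex is balanced if the unit vectors pointing
from it along its edges, counted with multiplicity, add up to zero. The net is
stationary if all of its vertices are balanced. Edges may cross, just as a closed
geodesic may cross itself, and they are always counted in $\Gamma$.

Throughout, $M$ is a closed connected manifold of dimension $n\geq 2$, $SM$ is its unit tangent bundle, and
$\mathcal{M}^k$, $3\leq k\leq\infty$, is the space of $C^k$ metrics on $M$.
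Liokumovich and Staffa \cite{LS} proved that for a Baire-generic metric the stationary
$\Gamma$-nets are dense in $M$ when $\Gamma$ ranges over all weighted multigraphs.
The classical problem behind their theorem is whether closed geodesics are generically
dense, that is, whether one can take $\Gamma$ to be a circle. We obtain density
with a bound on $\Gamma$. Below, geodesic segments converge if their initial
vectors and their lengths do.

\begin{theorem}\label{edges}
For every $g$ in an open and dense subset $\mathcal{O}^k\subset\mathcal{M}^k$ there is a constant
$C=C(g)$ with the following property. Every geodesic segment is a limit of
edges $e_i$ of stationary geodesic nets $N_i$ which have at most $4(n+2)^3$ edges and satisfy
$$\length_g(N_i)\leq n(e_i)\big(\length_g(e_i)+C\big).$$
Moreover, the stationary geodesic nets with at most $4n+7$ edges are dense in $M$.
\end{theorem}

Here $\length_g(N_i)$ is counted with multiplicity and $\length_g(e_i)$ is not.
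For a net $N$, let $\mu_N$ be its weighted length measure, lifted to $SM$ and averaged
over the two orientations of each edge.

\begin{corollary}\label{equi}
Let $g\in\mathcal{O}^k$, and let $\mu$ be a probability measure on $SM$ invariant under the
geodesic flow and under $v\mapsto -v$, for example the Liouville measure. There are
stationary geodesic nets $N_1,N_2,\dots$, each with at most $4(n+2)^3$ edges, such that
$$\frac{\mu_{N_1}+\dots+\mu_{N_j}}{\length_g(N_1)+\dots+\length_g(N_j)}\longrightarrow\mu
\quad\text{weakly}.$$
\end{corollary}

The multiplicities in Theorem \ref{edges} are unbounded, and their ratios serve as free
parameters. Closed geodesics have no such parameters. Our second theorem does without them.
Let $\mathcal{H}^k\subset\mathcal{M}^k$ be the open set of metrics that have a hyperbolic closed
geodesic with a transverse homoclinic orbit. Contreras \cite{Co} proved that
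$\mathcal{H}^\infty$ is dense in the $C^2$ topology on every closed manifold of dimension at least two.

\begin{theorem}\label{fixed}
For every $g$ in an open and dense subset of $\mathcal{H}^k$ there is a single weighted
multigraph $\Gamma=\Gamma(g)$, not necessarily connected, such that every geodesic segment is a limit of edges of
stationary geodesic $\Gamma$-nets. In particular, stationary geodesic $\Gamma$-nets are
dense in $SM$, for a set of metrics which is open in $\mathcal{M}^k$ and dense in the $C^2$ topology.
\end{theorem}

We do not prove that closed geodesics are generically dense when $n\geq 3$. On surfaces
this is a theorem of Irie \cite{I}, recently strengthened to density in $SM$
\cite{LU}. In all dimensions Rifford \cite{Ri} proved a closing lemma
for $C^1$-small changes of the metric. See \cite[Section 11]{BM} for background. Generic
equidistribution of nets in $M$, conjectured in \cite{LS}, follows from the work of
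Li--Staffa \cite{LiSta} and Staffa \cite{St}, and Talipov \cite{Ta} proved generic
density of nets that are not closed geodesics. These results on nets give
no bound on the number of edges or on the multiplicities that is independent of the open set to be met.

The arguments of \cite{LS} and \cite{LiSta}, like those of \cite{IMN} for minimal hypersurfaces, rest on the volume spectrum. Ours do not.
We hold the two ends of a given segment by nets with boundedly many edges, which ultimately hang from
slightly bent copies of one closed geodesic, taken with large multiplicity. Large multiplicities
were used to straighten a loop of a net by Rotman \cite{Ro}. For Theorem \ref{fixed} the
multiplicities are frozen, and the forces are adjusted by changing the itineraries of
boundedly many edges in a horseshoe.

\section{$\Gamma$-potentials}

Fix a $C^3$ metric $g$, and use it to identify vectors with covectors. From now on we allow
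positive rational weights on edges. Clearing denominators does not affect stationarity.

Call a geodesic segment $\sigma$ regular if its endpoints are not conjugate along it.
Every segment is a limit of regular ones. If $\sigma$ is regular, then points $x,y$ near its
endpoints are joined by a unique segment $\sigma_{x,y}$ near $\sigma$. Its length $d_\sigma(x,y)$ is a
$C^2$ function. The partial differentials $-\partial_1d_\sigma$ and $\partial_2d_\sigma$ are the initial and final
unit tangent vectors of $\sigma_{x,y}$, and the kernel of the mixed Hessian
$\partial_1\partial_2d_\sigma:T_xM\to T_yM$ is the line tangent to $\sigma_{x,y}$.

\begin{definition}
Let $\Gamma$ be a weighted multigraph with a marked vertex. A $C^2$ function $f$ on an open
set $O\subset M$ is a $\Gamma$-potential if for each $x\in O$ there is a geodesic $\Gamma$-net of
length $f(x)$ such that the marked vertex is at $x$, the weighted sum of the outgoing unit vectors at
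this vertex is $-df(x)$, and all other vertices are balanced.
\end{definition}

By the edges of a potential we mean those of $\Gamma$. We say that functions $f_j$
converge to $f$ if $df_j\to df$ in $C^1$, so additive constants are ignored.
The following three rules are immediate from the definition.

\begin{enumerate}[(R1)]
\item Sums and positive rational multiples of potentials are potentials. For a sum, the marked
vertices are identified.
\item Let $f$ be a potential near the initial point of a regular segment $\sigma$, and let $x(y)$ be a
$C^1$ family of critical points of $f+d_\sigma(\cdot,y)$. Then
$$\tilde f(y)=f(x(y))+d_\sigma(x(y),y)$$
is a potential with one more edge, and $d\tilde f(y)=\partial_2d_\sigma(x(y),y)$.
\item Let $f,f'$ be potentials near the two endpoints of $\sigma$. A critical point of
$f(x)+f'(y)+d_\sigma(x,y)$ gives a stationary net which has $\sigma_{x,y}$ as an edge of weight one.
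\end{enumerate}

\begin{definition}
An anchor of size $E$ at $x$ is a collection of potentials $f_0,\dots,f_n$ near $x$, with at most
$E$ edges in total, such that the covectors $df_i(x)$ span $T^*_xM$ and, for some real numbers
$a_i>0$, the point $x$ is a non-degenerate critical point of $\sum a_if_i$. We write
$A_E$ for the set of points that have an anchor of size $E$.
\end{definition}

If we normalize $\sum a_i=1$, the $a_i$ are determined by the covectors $df_i(x)$ and depend
continuously on them. So being an anchor is an open condition on the first and second
derivatives of the $f_i$ at $x$. In particular $A_E$ is open.

\begin{lemma}\label{pin}
Let $\sigma$ be a regular segment from $x\in A_E$ to $y$. Near $y$, the function $d_\sigma(x,\cdot)$
is a limit of potentials with at most $E+1$ edges.
\end{lemma}

\begin{proof}
Replacing the $a_i$ by nearby rationals gives a potential $V$ with a non-degenerate critical point
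$x'$ as close to $x$ as we wish. For large $\lambda\in\mathbb{N}$ the equation
$dV(z)+\lambda^{-1}\partial_1d_\sigma(z,y')=0$ has a solution $z(y')$, which tends in $C^1$ to the constant
$x'$ as $\lambda\to\infty$. By (R2) applied to $\lambda V$, the function $d_\sigma(x',\cdot)$ is a limit of
potentials with at most $E+1$ edges. Now let $x'\to x$.
\end{proof}

\begin{lemma}\label{close}
A regular segment $\sigma$ with endpoints $x,y\in A_E$ is a limit of edges of weight one of
stationary nets with at most $2E+1$ edges. If $A_E=M$, the total weighted length of the other edges can be
bounded independently of $\sigma$.
\end{lemma}

\begin{proof}
Take anchors $(f_i,a_i)$ at $x$ and $(f_i',a_i')$ at $y$. Choose real numbers $b_i,b_i'$ with
$\sum b_idf_i(x)=-\partial_1d_\sigma(x,y)$ and $\sum b_i'df_i'(y)=-\partial_2d_\sigma(x,y)$.
For every $\lambda\in\R$, the point $(x,y)$ is critical for
$$(x',y')\mapsto\sum(b_i+\lambda a_i)f_i(x')+\sum(b_i'+\lambda a_i')f_i'(y')+d_\sigma(x',y').$$
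The determinant of the Hessian at $(x,y)$ is a polynomial of degree $2n$ in $\lambda$, whose leading coefficient
is non-zero by the definition of an anchor. Choose $\lambda_0$ so that all the coefficients above are positive for
$\lambda\geq\lambda_0$, and then $\lambda\in[\lambda_0,\lambda_0+1]$ so that the critical point is
non-degenerate. It persists when the coefficients are replaced by nearby rationals, and (R3) applies.

If $A_E=M$, cover $M$ by finitely many compact sets, each with one collection of potentials that is an anchor
at all of its points. Then the $a_i$ are bounded below, the $f_i$ are bounded, and the
$b_i$ can be chosen bounded because $|\partial_1d_\sigma|=1$. The same holds at $y$. So $\lambda_0$ and the length of the other edges are
bounded.
\end{proof}

\section{Anchor constructions}

We first produce one anchor by perturbing the metric. All the others are then obtained with no
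further perturbation.

\begin{proposition}\label{first}
The set of metrics for which $A_{2n+3}\neq\emptyset$ contains an open and dense subset
$\mathcal{O}^k$ of $\mathcal{M}^k$.
\end{proposition}

\begin{proof}
We start from a smooth metric and make finitely many $C^\infty$-small perturbations. The potentials we construct
come from finitely many functions $d_\sigma$, by (R1) and by (R2) at non-degenerate critical points.
They depend continuously on the metric in the $C^3$ topology, so the resulting anchor persists in a
$C^3$ neighborhood. This will prove the proposition.

\emph{Step 1: a closed geodesic and a chord.} We may assume that there is a simple closed geodesic $\gamma$.
For $n=2$ take a shortest non-contractible loop, or use \cite{Gra} on the sphere. For $n\geq3$ all closed geodesics of a generic metric are
simple \cite{Ra} and non-degenerate \cite{An}, and such a geodesic persists for nearby smooth metrics.

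There is a non-constant geodesic $\sigma$ orthogonal to $\gamma$ at both of its endpoints $x_0,y_0$.
Otherwise the energy on the space $P$ of paths with endpoints on $\gamma$, which satisfies the
Palais--Smale condition \cite{Gro}, would have only the constant paths as critical points. Their inclusion
$\gamma\to P$ would be a weak homotopy equivalence. This inclusion is a section of the initial point fibration
$P\to\gamma$, whose fiber is the homotopy fiber of $\gamma\to M$. Thus $\gamma\to M$ would be a weak homotopy
equivalence, contradicting $H_n(M;\Z_2)\neq0$.

We next arrange that the following index forms on normal vector fields are non-degenerate:
\begin{enumerate}[(a)]
\item that of $\gamma$ on all periodic fields, on those vanishing at $x_0$, and on those vanishing at $y_0$;
\item that of $\sigma$ on fields with boundary values in $0\times0$, in $0\times T\gamma$, and in
$T\gamma\times T\gamma$.
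\end{enumerate}
Take $\phi\geq0$ which vanishes on $\gamma\cup\sigma$ and has positive definite normal Hessian at some point of each
curve. Passing to $e^{2t\phi}g$ keeps both curves geodesic and adds $t\int\Hess\phi(J,J)$ to each index form.
This term is positive on non-zero normal Jacobi fields, so any small $t>0$ will do.

\emph{Step 2: a potential with a non-degenerate critical point.} By (a), $\gamma$ is regular as a loop based
at $x_0$ or at $y_0$. Let $\ell_0(x)$ and $\ell_1(y)$ be the lengths of the nearby geodesic loops based at $x$ near
$x_0$ and at $y$ near $y_0$. These are potentials with one edge. Again by (a), each has an arc of $\gamma$ as a
non-degenerate critical manifold.

We use the following standard fact. If a smooth function $F$ has a non-degenerate critical manifold $Z$ and $G|_Z$ has a
non-degenerate critical point $z$, then for large $m$ the function $mF+G$ has a non-degenerate critical point. It converges to
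$z$, smoothly in any parameters on which $G$ depends. (Multiply the coordinates normal to $Z$ by $m$ and apply the
implicit function theorem at $1/m=0$.)

By (b), for $x$ near $x_0$ the function $d_\sigma(x,\cdot)|_\gamma$ has a non-degenerate critical point $y(x)$.
Moreover, the restriction to $\gamma$ of $\rho(x)=d_\sigma(x,y(x))$ has a non-degenerate critical point at $x_0$.
Hence $m\ell_1+d_\sigma(x,\cdot)$ has a non-degenerate critical point $y_m(x)\to y(x)$, and (R2) gives potentials
$f_m\to\rho$ with two edges and
$$df_m(x)=\partial_1d_\sigma(x,y_m(x)).$$
Fix $m'$ so large that $f_{m'}|_\gamma$ has a non-degenerate critical point near $x_0$. For large $m''$ the potential
$W=m''\ell_0+f_{m'}$, which has three edges, has a non-degenerate critical point $o$ near $x_0$.

\emph{Step 3: general position.} We find $m_1,\dots,m_n$ such that, after a perturbation, the covectors
$df_{m_i}(o)$ are linearly independent. Suppose this has been done for $m_1,\dots,m_j$, where $0\leq j<n$. Let $X$ be the union of
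$\gamma$, of $\sigma_{o,y(o)}$, and of the edges of the nets representing $W,f_{m_1},\dots,f_{m_j}$ at $o$.

Let $c_m$ be the loop that represents $\ell_1$ at $y_m(o)$. Since $d\ell_1(y_m(o))\neq0$, it has a corner, so
it shares no arc with $\gamma$. Its tangent vectors converge to those of $\gamma$. Every segment of $X$ either lies in $\gamma$ or has
its tangent vectors at a positive distance from $\pm\dot\gamma$. Therefore, for large $m$, the loop $c_m$
shares no arc with $X$ or with $\sigma_{o,y_m(o)}$. Choose a small closed ball $B$ which misses these sets and meets $c_m$ in one
simple arc.

Consider the metrics $e^{2t\phi}g$ with $\phi$ supported in $B$. They agree with $g$ near $X$. So they change neither
the germs at $o$ of the potentials already chosen, nor the construction of $f_{\tilde m}$ near $o$ for $\tilde m\gg m$. At the point $y_m(o)$ we have
$$\frac{d}{dt}\Big|_{t=0}d\ell_1(\xi)=\int_{c_m}d\phi(J_\xi^\perp),$$
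where $J_\xi$ is the Jacobi field along $c_m$ equal to $\xi$ at both ends. The tangent lines at the two ends are different, so
$J_\xi^\perp$ is a non-zero Jacobi field when $\xi\neq0$. The right side therefore ranges over all covectors as $\phi$
varies. Since the critical point $y_m(o)$ is non-degenerate, arbitrarily small perturbations move it over an open set. Then
$df_m(o)$ moves over an open subset of the unit sphere, and we can place it outside the span of the previous $j$
covectors. This completes the induction.

For small $\eps>0$ the function $W+\eps\sum_{i=1}^nf_{m_i}$ has a non-degenerate critical point near $o$. At that point
$W,f_{m_1},\dots,f_{m_n}$ form an anchor of size $2n+3$.
\end{proof}

\begin{proposition}\label{spread}
Suppose that $A_E\neq\emptyset$. Put $E'=(n+1)(E+1)$ and $E''=(n+1)(E'+1)$. Then:
\begin{enumerate}[(1)]
\item every non-empty open set $U\subset M$ meets a regular segment with both endpoints in $A_E$;
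\item $A_{E'}$ is dense;
\item $A_{E''}=M$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\gamma_v$ for the geodesic with initial vector $v$. The unit vectors $v$ over $U$ for which $\gamma_v$ meets $A_E$
at a positive time form a non-empty open set. By the Poincar\'e recurrence theorem it contains a vector $v\in S_yM$ which is
recurrent in negative time. Then $\gamma_v$ also meets $A_E$ at a negative time. Conjugate times are isolated, so (1) follows.

For (2), put $v_0=-v$ and choose linearly independent unit vectors $v_1,\dots,v_n\in S_yM$ close to $v$, with $v$ in the interior of the cone they span.
Then $\sum a_iv_i=0$ for some $a_i>0$. There are times $t_i>0$ such that $\gamma_{v_i}|_{[0,t_i]}$ is regular and ends in $A_E$.
For small $s$, let $h_i^s$ be the distance from $\gamma_{v_i}(t_i+s)$ along geodesics near this one, viewed as a function near $y$. We have
$dh_i^s(y)=-v_i$ and
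$$\frac{d}{ds}\Hess h_i^s(y)(\xi,\xi)=-|J'(t_i+s)|^2,$$
where $J$ is the Jacobi field along $\gamma_{v_i}$ with $J(0)=\xi^\perp$ and $J(t_i+s)=0$. This derivative is negative unless $\xi$
is parallel to $v_i$. Hence $\sum a_i\Hess h_i^s(y)$ is strictly decreasing in $s$, and is non-degenerate for some small $s$.
By Lemma \ref{pin} the functions $h_i^s$ are limits of potentials with at most $E+1$ edges. Close enough approximations
form an anchor at $y\in U$.

For (3), let $x\in M$, and choose $p_0,\dots,p_n\in A_{E'}$ close to the vertices of a small regular simplex centered at $x$.
The differentials of the functions $\dist(p_i,\cdot)$ at $x$ span $T^*_xM$ and satisfy a linear relation with positive coefficients. Every
positive combination of their Hessians is positive definite. Approximate them by Lemma \ref{pin}.
\end{proof}

\begin{lemma}\label{jets}
Let $g\in\mathcal{O}^k$, $x\in M$ and $\eps>0$. The differentials at $x$ of potentials are dense in $T_x^*M$. Also, on some ball around $x$ of radius less than $\eps$
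there is a potential $V$ which has a critical point and satisfies $|dV|<\eps$ and $|\Hess V-g|<\eps$.
\end{lemma}

\begin{proof}
By Proposition \ref{spread} and Lemma \ref{pin}, for every $p\neq x$ close to $x$ the function $\dist(p,\cdot)$ is a limit of potentials near $x$.
Taking rational multiples gives the first claim. Let $v_0,\dots,v_n\in S_xM$ be the vertices of a regular simplex, and
let $r>0$ be a small rational number. The function
$$h=\frac{nr}{n^2-1}\sum_{i=0}^n\dist(\exp_x(rv_i),\cdot)$$
has $dh(x)=0$, and $\Hess h(x)\to g$ as $r\to0$. Take for $V$ a potential close to $h$ on a small ball.
\end{proof}

\section{Horseshoe constructions}

Let $\mathcal{P}(\Gamma,O)$ be the set of $C^2$ functions on $O$ that are limits of $\Gamma$-potentials on $O$. Here $\Gamma$ is fixed,
weights included. We call a set of functions bounded if their differentials are bounded in $C^1$. Covectors at nearby points
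are compared in a chart.

\begin{definition}\label{cantor}
A Cantor family is a non-empty bounded set $\mathcal{F}\subset\mathcal{P}(\Gamma,O)$ for which there are $\kappa,r_0>0$ with the
following property. For all $x\in O$, $f\in\mathcal{F}$ and $0<r\leq r_0$ there is $f'\in\mathcal{F}$ with
$$\kappa r\leq|df'(x)-df(x)|\leq r.$$
The family has directions in a set of lines $\mathcal{K}$ if $f'$ can always be chosen so that $df'(x)-df(x)$ spans a line in $\mathcal{K}$.
A line $u\subset T^*_xM$ is tunable if for each $\eta>0$ there is a Cantor family on a neighborhood of $x$ with directions
within angle $\eta$ of $u$.
\end{definition}

We will get a tunable line from a homoclinic orbit, spread it over $M$, and then add up Cantor families.
We use the basic theory of horseshoes and dominated splittings; see \cite[Chapter 6]{KH} and \cite[Appendix B]{BDV}.
All splittings refer to the linearized flow transverse to the flow direction.

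\begin{definition}
A transverse homoclinic orbit of a hyperbolic closed geodesic $\gamma$ is good if the following hold.
\begin{enumerate}[(i)]
\item Among the eigenvalues of the Poincar\'e map of $\gamma$ outside the unit circle, exactly one, counted with multiplicity,
has least modulus. Let $E^s\oplus E^c\oplus E^{uu}$ be the resulting splitting along $\gamma$, where the line $E^c$ belongs to this eigenvalue.
\item This splitting extends to a continuous invariant splitting over the closure of the homoclinic orbit.
\item The orbit does not lie in the strong unstable manifold $W^{uu}$, tangent to $E^{uu}$.
\end{enumerate}
\end{definition}

These conditions persist under $C^1$-small perturbations of the flow. They hold automatically when $n=2$.

\begin{lemma}\label{good}
The metrics with a good homoclinic orbit are dense in $\mathcal{H}^k$.
\end{lemma}

\begin{proof}
We may assume that $g$ is smooth. We use two well-known ways to perturb the flow along a short geodesic arc $I$ by a conformal factor
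$e^{2\phi}$ supported near it (cf. \cite{KT}, \cite{Co}). Let $\Phi_t$ be the fundamental solution of the normal Jacobi equation
$J''+RJ=0$ along $I$.

First, the point at which the orbit leaves the support can be moved in any direction of a transverse section. Indeed, to first order the
displacement, pulled back to time zero, is $\int\Phi_t^{-1}(0,\nabla^\perp\phi)\,dt$, and the pullbacks of the vertical spaces at two nearby times are transverse.

Second, if $\phi$ vanishes to first order on $I$, then $I$ remains a geodesic and $R$ changes by an arbitrary compactly supported symmetric matrix $S(t)$.
If $R$ has simple spectrum on $I$, the linearized flow along $I$ is, as a function of $S$, a submersion into $\Sp(2n-2)$ at $S=0$. To see this, let $Z$
be an element of the Lie algebra which is orthogonal, for the trace form, to all the variations
$\int\Phi_t^{-1}\left(\begin{smallmatrix}0&0\\-S&0\end{smallmatrix}\right)\Phi_t\,dt$. Write
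$\Phi_tZ\Phi_t^{-1}=\left(\begin{smallmatrix}A&B\\C&-A^T\end{smallmatrix}\right)$ with $B,C$ symmetric. Then $B=0$, and the Jacobi equation gives
$$A+A^T=0,\qquad A'=C,\qquad C'=-RA-A^TR.$$
So $C$ is both symmetric and skew, hence zero, and the skew matrix $A$ commutes with $R$. Thus $A=0$ and $Z=0$.

We always choose $I$ and the support of $\phi$ away from all other strands of the closed and homoclinic geodesics under consideration.
This is possible because, away from $\gamma$, a homoclinic geodesic is locally a finite union of arcs that meet in finitely many points.

Perturb so that $R$ has simple spectrum at some point of $\gamma$. The second perturbation is then available on every orbit that follows
$\gamma$ closely. Use it to make the eigenvalues of $\gamma$ simple, with distinct moduli except for conjugate pairs. The least unstable
modulus defines a space $E^c$ of dimension $1$ or $2$. Along the homoclinic orbit there is a unique invariant field of subspaces $E^{cs}$
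asymptotic to $E^s\oplus E^c$ in the future, and a unique one $E^{uu}$ asymptotic to $E^{uu}$ in the past. The splitting extends as in (ii) precisely when
these are transverse. Now $E^{uu}$ is isotropic, while $E^{cs}$ contains a Lagrangian subspace and so has an isotropic complement.
The symplectic matrices that move $E^{uu}$ to a complement of $E^{cs}$ therefore form a non-empty Zariski open set, which is dense. So a small perturbation gives (ii).

Suppose $\dim E^c=2$, with eigenvalues $re^{\pm i\theta}$. We use a rotation number argument of Bonatti and Viana \cite{BV}.
Take a short path of metrics $g_t$, $t\in[0,1]$, with $\theta(1)\neq\theta(0)$. The dominated splitting extends, continuously in $t$, to all orbits
that stay near the closure of the homoclinic orbit. For large $N$ these include a closed geodesic $\gamma_N$ which follows the homoclinic orbit once and
$\gamma$ for $N$ periods. If its return map on $E^c$ reverses orientation, its eigenvalues are real. Otherwise consider the rotation angle of
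the induced map on lines in $E^c$, lifted continuously in $t$. All but $o(N)$ of the $N$ passages are arbitrarily close to $\gamma$, uniformly in $t$, so this angle changes by
$N(\theta(1)-\theta(0))+o(N)$ along the path. For large $N$ it is a multiple of $\pi$ for some $t$, and the eigenvalues are again real.
A further perturbation gives them distinct moduli. The geodesic $\gamma_N$ lies in a horseshoe, so it has a transverse homoclinic orbit. Replace $\gamma$ by
$\gamma_N$ and arrange (ii) as before. Now (i) and (ii) hold.

Finally, apply the first perturbation on an arc of the homoclinic orbit. In a section just before this arc, the local pieces of $W^u$ and
$W^{uu}$ do not change, while $W^s$ can be displaced in any direction. So the homoclinic point can be moved in any direction within $W^u$, and in particular off the
hypersurface $W^{uu}$.
\end{proof}

\begin{proposition}\label{tunable}
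If $g\in\mathcal{O}^k$ has a good homoclinic orbit, then some line at some point is tunable.
\end{proposition}

\begin{proof}
A Lagrangian space of Jacobi fields meets the vertical only at isolated times. So there is $x_0\in\gamma$ such that, at the tangent vector $p\in S_{x_0}M$ of $\gamma$, the
vertical is transverse to both $E^s$ and $E^u=E^c\oplus E^{uu}$. On a transverse section through $p$ take $C^2$ coordinates $(s,u)$ in which
$W^u_{loc}=\{s=0\}$ and $W^s_{loc}=\{u=0\}$. Write $u=(u_c,u_{uu})$ according to the splitting at $p$, and let
$\mathcal{C}=\{|u_{uu}|\leq|u_c|\}$.

\emph{Step 1: the horseshoe.} Fix a small ball $D^u$ around $u=0$. By (iii), the homoclinic orbit approaches $p$ in the past tangentially to $E^c$. So it contains a point
$q=(0,u_q)$ with $u_q$ in the interior of $D^u\cap\mathcal{C}$. By (ii) we may assume that $E^c(q)$ also points into the interior of $\mathcal{C}$.

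Take a small ball $D^s$ and a small $\eps>0$. Following the orbits of $p$ and of $q$ for a long time gives the two branches $F_0,F_1$ of a
horseshoe in $D^s\times D^u$. Call the graph of a map $h:D^u\to D^s$ a horizontal disk if $|Dh|\leq\eps$ and $|D^2h|\leq C_1$.
If $C_1$ is large, the image of a horizontal disk $D$ under $F_a$ contains a horizontal disk $D_a$. In the coordinate $u$, the inverse map $D_a\to D$ is a $C^2$ embedding
$G_{D,a}:D^u\to D^u$. If $D^s$ and $\eps$ are small enough and the time is long enough, the following hold uniformly in $D$.
\begin{itemize}
\item The maps $G_{D,a}$ are contractions. Their $C^2$ norms and the norms of $(DG_{D,a})^{-1}$ are bounded.
\item The images of $G_{D,0}$ and $G_{D,1}$ are so close to $0$ and to $u_q$ that any vector from one image to the other lies in
$\mathcal{C}$ and has length at least $|u_q|/2$.
\item $DG_{D,a}$ maps $\mathcal{C}$ into a fixed strictly smaller cone.
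\end{itemize}
The last property holds by domination. Under backward iteration along either branch, a vector tangent to $D_a$ with $u$-component in $\mathcal{C}$ is attracted to $E^{cs}$. It ends up tangent to $D$, hence close to
$E^c(p)$ or to $E^c(q)$.

Let $G^{(j)}$ be a composition of $j$ such maps. Follow two points of $D^u$, each with a line in $\mathcal{C}$, through the composition. After $i$ steps the points are
$O(\beta^i)$ apart for some $\beta<1$. The derivatives contract the Hilbert metric of $\mathcal{C}$ uniformly. So from the first step on, after increasing $\beta$, the distances $\alpha_i$ between the lines satisfy
$\alpha_{i+1}\leq\beta\alpha_i+O(\beta^i)$, and they decay exponentially. Summing the differences of the logarithmic derivatives gives
\begin{equation}\label{distortion}
|DG^{(j)}(u)\xi|\leq C_2|DG^{(j)}(u')\xi'|
\end{equation}
for all $u,u'\in D^u$ and unit vectors $\xi,\xi'\in\mathcal{C}$, with $C_2$ independent of $j$. We have also shown that the set of lines spanned by the
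vectors $DG^{(j)}(u)\xi$ has diameter tending to zero as $j\to\infty$.

\emph{Step 2: the potentials.} Let $O$ be a small ball around $x_0$. By the inclination lemma, after a fixed number of turns along $\gamma$ a piece of $S_xM$, $x\in O$, becomes a horizontal disk $D_x$.
Let $\psi_x:D^u\to S_xM$ be the corresponding parametrization of this piece.
For $\omega\in\{0,1\}^{\mathbb{N}}$, the points with forward itinerary $\omega$ form a stable disk $W_\omega$, which is a $C^1$ graph over $D^s$ uniformly transverse to horizontal disks.
Let $v_\omega(x)\in\psi_x(D^u)$ be the vector corresponding to $D_x\cap W_\omega$. The vector fields $v_\omega$ are bounded in $C^1$.

By Lemma \ref{jets} there is a potential $V$ with a non-degenerate critical point $y'$ close to $x_0$. Fix a large integer $\lambda$ and put
$$\mathcal{L}=\{-\lambda\,dV(y):\ y\text{ near }y',\ \lambda|dV(y)|=1\}\subset SM.$$
An edge of weight one whose final tangent vector lies in $\mathcal{L}$ is balanced by the net representing $\lambda V$. The sphere $\mathcal{L}$ is $C^1$-close to $S_{x_0}M$, so it
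meets the unstable manifold of $\gamma$ transversally near $p$. Flowing a piece of it backwards gives a graph over $D^s$ of small slope. The preimages of this graph along the itineraries
$\omega_1\dots\omega_j$ converge in $C^1$ to $W_\omega$. They define vector fields $v_{\omega,j}\to v_\omega$ in $C^1$, whose geodesics arrive at $\mathcal{L}$.

Let $f_{\omega,j}(x)$ be the length of this geodesic plus the value of $\lambda V$ at its endpoint. By the first variation formula $df_{\omega,j}=-v_{\omega,j}$. So $f_{\omega,j}$ is a
$\Gamma$-potential, where $\Gamma$ is the graph of $\lambda V$ with one edge attached. This graph does not depend on $\omega$ or $j$. Hence
$-v_\omega=df_\omega$ for some $f_\omega\in\mathcal{P}(\Gamma,O)$.

\emph{Step 3: all scales occur.} Fix $x$ and $\omega$, and let $G^{(j)}$ be the composition determined by $D_x$ and $\omega_1\dots\omega_j$.
Let $\omega^j$ be $\omega$ with the symbol in place $j+1$ changed. Then $v_\omega(x)$ and $v_{\omega^j}(x)$ are the images under $\psi_x\circ G^{(j)}$ of the ends of a segment
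which points into $\mathcal{C}$ and has length at least $|u_q|/2$. The image of this segment under $G^{(j)}$ is a curve tangent to one half of $\mathcal{C}$, so
its length is comparable to the distance between its ends. By \eqref{distortion},
$$\Delta_j=|v_{\omega^j}(x)-v_\omega(x)|$$
is comparable to $|DG^{(j)}(u)\xi|$ for any $u$ and any unit $\xi\in\mathcal{C}$. It follows that $\Delta_j\to0$, $\Delta_0\geq c$ and $\Delta_{j+1}\geq c\Delta_j$, with $c>0$ independent of
$x,\omega,j$. For small $r$, the first $j$ with $\Delta_j\leq r$ thus has $\Delta_j\geq cr$, and this $j$ tends to infinity uniformly as $r\to0$.

Consequently, for each $j_0$ the functions $f_\omega$ with $\omega_1=\dots=\omega_{j_0}=0$ form a Cantor family. The differences used above are chords of curves whose tangent vectors have the form
$D(\psi_x\circ G^{(j_0)})(u)\xi$ with $\xi\in\mathcal{C}$. By Step 1, for large $j_0$ and $x$ in a small neighborhood of $x_0$, their directions lie in a set of arbitrarily small diameter.
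Any accumulation point of these sets as $j_0\to\infty$ is a tunable line at $x_0$.
\end{proof}

\begin{lemma}\label{transfer}
Let $g\in\mathcal{O}^k$. If some line at some point is tunable, then every line at every point is tunable.
\end{lemma}

\begin{proof}
We first show how to transport a Cantor family $\mathcal{F}\subset\mathcal{P}(\Gamma,O)$ with directions in a compact set $\mathcal{K}$. Let $\sigma$ be a regular segment from $z\in O$ to $y$
whose initial tangent line is not in $\mathcal{K}$, and let $B=\partial_1\partial_2d_\sigma(z,y)$. We claim that near $y$ there are Cantor families with directions in any given
neighborhood of $B\mathcal{K}$.

By Lemma \ref{jets}, take a potential $V$ with a critical point $z'$ close to $z$ and with $H=\Hess V(z')$ close to the identity. Let $\lambda$ be a large integer. As $\mathcal{F}$ is bounded, for all
$f\in\mathcal{F}$ and all $y'$ in a small neighborhood $O'$ of $y$ the function $\lambda V+f+d_\sigma(\cdot,y')$ has a unique critical point $x_f(y')$ near $z'$. It is non-degenerate, and it tends to $z'$
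uniformly as $\lambda\to\infty$. Define $\tilde f$ on $O'$ as the critical value, so that $d\tilde f(y')=\partial_2d_\sigma(x_f(y'),y')$. Applying (R2) to the potentials that approximate $\lambda V+f$, we see that the functions $\tilde f$ form a bounded subset of
$\mathcal{P}(\tilde\Gamma,O')$ for one graph $\tilde\Gamma$.

Given $f$, $y'$ and $r$, choose $f'$ as in Definition \ref{cantor} at the point $x_f=x_f(y')$. Subtracting the two critical point equations gives
$$\lambda(H+o(1))(x_{f'}-x_f)=-(df'-df)(x_f).$$
Also
$$(d\tilde f'-d\tilde f)(y')=\big(\partial_1\partial_2d_\sigma(z',y')+o(1)\big)(x_{f'}-x_f).$$
Both error terms tend to zero as $\lambda\to\infty$, uniformly in $f,f',y'$. So $(d\tilde f'-d\tilde f)(y')$ is the image of $-\lambda^{-1}(df'-df)(x_f)$ under a linear map as close to $B$ as we like.
Since $\mathcal{K}$ stays away from $\ker B$, the lengths of the two differences are comparable once $\lambda$ is fixed. The claim follows.

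Now let $u$ be tunable at $x$, and let $v\in S_xM$ be a vector not in $u$. Apply the claim with $y=x$ and $z=\exp_x(-tv)$, where $t$ is so small that $z$ lies in the domain of the family.
As $t\to0$, the map $-tB$ tends to the orthogonal projection onto $v^\perp$. So the projection of $u$ to $v^\perp$ is tunable at $x$. Every line not orthogonal to $u$ arises in this way, and repeating the argument gives
all lines at $x$. If $y\neq x$ is within the injectivity radius of $x$, the claim with $z=x$ gives a tunable line at $y$. Since $M$ is connected, the lemma follows.
\end{proof}

The next lemma is a version with parameters of the fact that a sum of sufficiently many Cantor sets of positive thickness has interior; see \cite{FW}.
The rounding step is the Shapley--Folkman argument.

\begin{lemma}\label{sums}
Let $g\in\mathcal{O}^k$, and suppose that every line at $x_0$ is tunable. Then there are a neighborhood $O$ of $x_0$, a graph $\Gamma$ and a bounded set $\mathcal{G}\subset\mathcal{P}(\Gamma,O)$ such that, for every
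$x\in O$, the closure of $\{dG(x):G\in\mathcal{G}\}$ contains the ball of radius $2$ around $0$.
\end{lemma}

\begin{proof}
Work in a chart whose standard basis $e_1,\dots,e_n$ is orthonormal at $x_0$. Choose $\eta\in(0,\pi/9)$ so small that any unit vectors within angle $3\eta$ of $e_1,\dots,e_n$ form a basis in which each vector $\zeta$ has coordinates
at most $2|\zeta|$ in absolute value. Take Cantor families $\mathcal{F}_1,\dots,\mathcal{F}_n$ with directions within $\eta$ of $\R e_1,\dots,\R e_n$, with a common domain and common constants $\kappa,r_0$.

Fix $x$. An $r$-pair in $\mathcal{F}_i$ is a pair $(f^-,f^+)$ such that $\delta=df^+(x)-df^-(x)$ has length in $[\kappa r/2,2r]$ and makes an angle at most $2\eta$ with $e_i$. Its midpoint is
$(df^+(x)+df^-(x))/2$. An $r$-configuration is a list of $K$ such pairs from each $\mathcal{F}_i$, and its center is the sum of their $nK$ midpoints. We will choose $\theta\in(0,1)$ and $K$, independently of $x$, so that the following holds for $r\leq r_0$.

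\begin{quote}
If $\xi$ is within $K\kappa r/64$ of the center $c$ of an $r$-configuration, then it is within $K\kappa\theta r/64$ of the center of a $\theta r$-configuration.
\end{quote}

For each pair $(f^-,f^+)$ of the configuration, Definition \ref{cantor} gives a $\theta r$-pair containing $f^+$ and another containing $f^-$, with midpoints $m^\pm$ satisfying
$|m^\pm-df^\pm(x)|\leq\theta r/2$. Put $\delta'=m^+-m^-$, and let $c'$ be the sum of the $nK$ vectors $(m^++m^-)/2$. If $\theta$ is small in terms of $n,\kappa,\eta$, then $\delta'$ has length in
$[\kappa r/4,3r]$ and makes an angle at most $3\eta$ with $e_i$, and
$$|c'-c|\leq nK\theta r/2\leq K\kappa r/64.$$
The sum of the $K$ vectors $\delta'$ coming from $\mathcal{F}_i$ has length at least $K\kappa r/8$ and makes an angle at most $3\eta$ with $e_i$. Since $|\xi-c'|\leq K\kappa r/32$, we can write
$$\xi=c'+\frac12\sum_{j=1}^{nK}t_j\delta_j',\qquad |t_j|\leq1.$$
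Take an extreme point of the polytope of such $(t_j)$. At most $n$ of its coordinates differ from $\pm1$. Rounding these to the nearest sign changes the sum by at most $2nr$. The signs select one of the two
$\theta r$-pairs for each $j$, and the rounded sum is the center of the resulting configuration. So any $K\geq128n/(\kappa\theta)$ works.

Iterating, we see that every $\xi$ within $K\kappa r_0/64$ of the center of an $r_0$-configuration is a limit of covectors $dF(x)$, where $F$ is a sum of $K$ members of each $\mathcal{F}_i$.
These sums form a bounded subset of $\mathcal{P}(\Gamma',O)$ for one graph $\Gamma'$.

Use Definition \ref{cantor} to choose an $r_0$-configuration at $x_0$, with center $c_0$. The same functions form an $r_0$-configuration at all nearby $x$, with center close to $c_0$. After shrinking $O$, the closure of
$\{dF(x)\}$ therefore contains the ball of radius $\rho=K\kappa r_0/128$ around $c_0$, for all $x\in O$. Choose an integer $b\geq4/\rho$. By Lemma \ref{jets}, after shrinking $O$ again, there is a potential $h$ with $|dh+bc_0|<1$ on $O$.
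The functions $G=bF+h$ have the required property.
\end{proof}

\section{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{edges}]
Let $g$ belong to the set $\mathcal{O}^k$ of Proposition \ref{first}, and apply Proposition \ref{spread} with $E=2n+3$. By part (1) and Lemma \ref{close}, every non-empty open set meets a stationary net with at most
$2E+1=4n+7$ edges. By part (3), $A_{E''}=M$, where
$$2E''+1=4(n+1)^2(n+2)+2n+3\leq4(n+2)^3.$$
So Lemma \ref{close} applies to all regular segments, and these are dense among all segments. Clearing denominators gives the stated length bound.
\end{proof}

\begin{proof}[Proof of Corollary \ref{equi}]
Consider the measures $\sum\mu_{N_i}/\sum\length_g(N_i)$ over all finite lists of stationary nets with at most $4(n+2)^3$ edges each. Their closure is convex, since nets may be repeated.
By Birkhoff's theorem, an ergodic measure is a limit of normalized length measures of segments whose lengths tend to infinity. By the length bound in Theorem \ref{edges}, its symmetrization under $v\mapsto-v$ is then a limit of measures
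$\mu_N/\length_g(N)$. Convex combinations of ergodic measures are dense among invariant measures, so there are finite lists $\mathcal{B}_1,\mathcal{B}_2,\dots$ whose measures converge to $\mu$.

Let $L_j$ be the total length of $\mathcal{B}_j$. Write down $\mathcal{B}_1$ repeated $r_1$ times, then $\mathcal{B}_2$ repeated $r_2$ times, and so on, where $r_jL_j\geq j(L_{j+1}+1)$. In a long initial part of this sequence, the last incomplete list carries a
negligible fraction of the length, and so do all copies of any fixed $\mathcal{B}_j$. Hence the averages converge to $\mu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Let $g\in\mathcal{O}^k$ have a good homoclinic orbit. By Proposition \ref{first} and Lemma \ref{good}, such metrics form an open and dense subset of $\mathcal{H}^k$. By Proposition \ref{tunable} and Lemmas \ref{transfer} and \ref{sums}, $M$ is covered by finitely many open sets $O_\alpha$ with families
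$\mathcal{G}_\alpha\subset\mathcal{P}(\Gamma_\alpha,O_\alpha)$ as in Lemma \ref{sums}. Let $C_0\geq1$ be an integer bounding $|dG|$ and $|\Hess G|$ for all their members, and put $\Lambda=20C_0$.
By Lemma \ref{jets}, $M$ is also covered by the domains of finitely many potentials $V_\beta$ with
$$|dV_\beta|\leq\frac{1}{(2n+1)\Lambda},\qquad|\Hess V_\beta-g|\leq\frac{1}{(2n+1)\Lambda}.$$

Let $\sigma$ be a regular segment from $x$ to $y$. Choose indices $\alpha,\beta$ whose domains contain $x$, and $\alpha',\beta'$ whose domains contain $y$. We have no control over the symmetric operator
$\Hess d_\sigma(x,y)$, but it has only $2n$ eigenvalues. So for some $j\in\{1,\dots,2n+1\}$ all eigenvalues of
$$A=\Hess d_\sigma(x,y)+j\Lambda\,\mathrm{Id}$$
have absolute value at least $\Lambda/2$. For $G\in\mathcal{G}_\alpha$ and $G'\in\mathcal{G}_{\alpha'}$ put
$$\Psi(x',y')=(j\Lambda V_\beta+G)(x')+(j\Lambda V_{\beta'}+G')(y')+d_\sigma(x',y').$$
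Take a chart centered at $(x,y)$ in which the metric is Euclidean to first order at that point. There is a ball around $(x,y)$, independent of $G$ and $G'$, on which $|D^2\Psi-A|\leq3C_0$.

The covectors $j\Lambda\,dV_\beta(x)+\partial_1d_\sigma(x,y)$ and $j\Lambda\,dV_{\beta'}(y)+\partial_2d_\sigma(x,y)$ have norm at most $2$. Given $\eps>0$, Lemma \ref{sums} therefore provides $G,G'$ with
$|d\Psi(x,y)|<\eps$. Replace them by a nearby $\Gamma_\alpha$-potential and a nearby $\Gamma_{\alpha'}$-potential, so that this inequality still holds and $|D^2\Psi-A|\leq\Lambda/4$ on the ball.
The map $z\mapsto z-A^{-1}d\Psi(z)$ is then $\frac12$-Lipschitz and moves the center by at most $2\eps/\Lambda$. For small $\eps$ it has a fixed point within $4\eps/\Lambda$ of $(x,y)$, which is a critical point of $\Psi$.

By (R3) we obtain a stationary net with an edge that tends to $\sigma$ as $\eps\to0$. Its weighted graph is determined by $(\alpha,\beta,\alpha',\beta',j)$, so it belongs to a finite list which does not depend on $\sigma$ or $\eps$.
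Discard the graphs in the list that carry no stationary net, clear denominators, and let $\Gamma$ be the disjoint union of the rest. Each net constructed above is a component of a stationary $\Gamma$-net. Since regular segments are dense among all segments, the theorem follows.
\end{proof}

\section{Open problems}

The homoclinic orbit in Theorem \ref{fixed} is used only to produce one tunable line. We expect that this hypothesis can be dropped.

\begin{conjecture}
The conclusion of Theorem \ref{fixed} holds for an open and dense subset of $\mathcal{M}^k$, for every $3\leq k\leq\infty$.
\end{conjecture}

By Theorem \ref{fixed}, the conjecture is true on every manifold for which $\mathcal{H}^k$ is dense in $\mathcal{M}^k$.

The graph $\Gamma(g)$ depends on the metric, in particular through the constant $\kappa$ of the horseshoe. It is natural to ask whether, for generic smooth metrics, one weighted graph depending only on $n$ is enough. Generic density of closed
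geodesics would be the strongest possible answer.

\begin{thebibliography}{BDV}

\bibitem[An]{An} D. V. Anosov, \emph{On generic properties of closed geodesics}, Math. USSR-Izv. 21 (1983), 1--29.

\bibitem[BDV]{BDV} C. Bonatti, L. J. D\'iaz and M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BV]{BV} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004), 1295--1330.

\bibitem[BM]{BM} K. Burns and V. S. Matveev, \emph{Open problems and questions about geodesics}, arXiv:1308.5417.

\bibitem[Co]{Co} G. Contreras, \emph{Geodesic flows with positive topological entropy, twist maps and hyperbolicity}, Ann. of Math. 172 (2010), 761--808.

\bibitem[FW]{FW} D.-J. Feng and Y.-F. Wu, \emph{On arithmetic sums of fractal sets in $\R^d$}, J. London Math. Soc. 104 (2021), 35--65.

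\bibitem[Gra]{Gra} M. Grayson, \emph{Shortening embedded curves}, Ann. of Math. 129 (1989), 71--111.

\bibitem[Gro]{Gro} K. Grove, \emph{Condition (C) for the energy integral on certain path spaces and applications to the theory of geodesics}, J. Differential Geom. 8 (1973), 207--223.

\bibitem[I]{I} K. Irie, \emph{Dense existence of periodic Reeb orbits and ECH spectral invariants}, J. Mod. Dyn. 9 (2015), 357--363.

\bibitem[IMN]{IMN} K. Irie, F. C. Marques and A. Neves, \emph{Density of minimal hypersurfaces for generic metrics}, Ann. of Math. 187 (2018), 963--972.

\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[KT]{KT} W. Klingenberg and F. Takens, \emph{Generic properties of geodesic flows}, Math. Ann. 197 (1972), 323--334.

\bibitem[LiS]{LiSta} X. Li and B. Staffa, \emph{On the equidistribution of closed geodesics and geodesic nets}, arXiv:2205.13694.

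\bibitem[LS]{LS} Y. Liokumovich and B. Staffa, \emph{Generic density of geodesic nets}, Selecta Math. (N.S.) 30 (2024), Art. 14.

\bibitem[LU]{LU} X. Liu and R. Ures, \emph{A smooth closing lemma for geodesic flows on closed surfaces}, arXiv:2612.39613.

\bibitem[Ra]{Ra} H.-B. Rademacher, \emph{Simple closed geodesics in dimensions $\geq3$}, J. Fixed Point Theory Appl. 26 (2024).

\bibitem[Ri]{Ri} L. Rifford, \emph{Closing geodesics in $C^1$ topology}, J. Differential Geom. 91 (2012), 361--381.

\bibitem[Ro]{Ro} R. Rotman, \emph{Wide short geodesic loops on closed Riemannian manifolds}, arXiv:1910.01772.

\bibitem[St]{St} B. Staffa, \emph{Weyl law for 1-cycles}, arXiv:2410.23192.

\bibitem[Ta]{Ta} T. Talipov, \emph{Generic density of stationary geodesic nets that are not closed geodesics}, arXiv:2510.02588.

\end{thebibliography}

\end{document}
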